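\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Spectroscopy of heavy baryons beyond the harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive bounds on the masses and electromagnetic couplings of $P$-wave heavy
baryons that hold for entire classes of anharmonic three-quark potentials. Among
hypercentral potentials of Cornell type, the harmonic oscillator gives the
largest ratio of the $\rho$- to the $\lambda$-mode energy. The dipole strength
of the $\lambda$ mode is bounded from below in terms of two measured level
spacings. We prove this for hypercentral forces, for pairwise Cornell forces in
the heavy-quark limit and, with a smaller constant, for every confining local
potential. The results are applied to the $\Xi_Q$ and $\Lambda_Q$ baryons.
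\end{abstract}

\section{Introduction}

The lowest negative-parity doublets of the $\Lambda_Q$ and $\Xi_Q$ baryons
($Q=c,b$) are known experimentally and are interpreted as $\lambda$ modes
\cite{PDG}. No $\rho$ mode has been established. The Belle Collaboration has
measured the radiative decays of $\Xi_c(2790)^0$ and $\Xi_c(2815)^0$
\cite{Belle1}, and has found $J^P=1/2^+$ for $\Xi_c(2970)$ \cite{Belle2}. This
state and $\Lambda_b(6070)$ are the candidates for the first radial excitation
\cite{Arifi}.

Bijker and Ortiz-Pacheco described the $S$- and $P$-wave masses and radiative
widths in a harmonic oscillator quark model \cite{BOP,OPB}. The oscillator fixes
both the ratio $\omega_\rho/\omega_\lambda$ and the dipole strength of the
$\lambda$ mode. However, it places the radial excitation at $2\omega_\lambda$,
whereas the candidates lie near $1.5\,\omega_\lambda$. One may therefore ask how
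much of the description survives for anharmonic forces. Other calculations, such
as \cite{Yoshida,Wang,Gamboa,Chen}, give numbers for one chosen interaction.
Potential-independent results are well developed for two bodies \cite{GM}, and
include Jackson's upper and lower bounds on the $E1$ widths of charmonium
\cite{Jackson}. For three bodies few rigorous results exist \cite{Richard}. We
know of no earlier proof of an upper bound on $\omega_\rho/\omega_\lambda$, or
of a lower bound on the dipole strength, for anharmonic three-quark models.

Here we prove both. The method is to write an anharmonic model exactly as an
average of oscillator models with fluctuating springs. Gaussian mixtures of this
kind are known from the polaron problem and from random surfaces
\cite{MV,Sellke}, and a related positivity property underlies Lieb's baryon mass
inequalities \cite{Lieb}.

\section{Mass spectra}

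As in \cite{BOP}, we take two light quarks of mass $m$, and a heavy quark of
mass $m_Q\geq m$. For $\Xi_Q$, $m$ is the average of the strange and nonstrange
masses. The spin-independent Hamiltonian is
$H=\frac12(p_\rho^2+p_\lambda^2)+V$, with
\begin{equation}
\vec\rho=\sqrt{\frac m2}\,(\vec r_1-\vec r_2),\qquad
\vec\lambda=\sqrt\mu\left(\frac{\vec r_1+\vec r_2}{2}-\vec r_3\right),\qquad
\mu=\frac{2m\,m_Q}{2m+m_Q}.
\end{equation}
The potential is invariant under rotations, reflections and $1\leftrightarrow2$.
Let $\omega_\lambda$ and $\omega_\rho$ be the excitation energies of the lowest
$L^P=1^-$ levels that are, respectively, symmetric and antisymmetric under
$1\leftrightarrow2$. Let $\omega_S$ be that of the first excited $L=0$ level.
In the oscillator model
\begin{equation}
\omega_\rho=\kappa\,\omega_\lambda,\qquad \kappa=\sqrt{\frac{3m_Q}{2m+m_Q}}.
\label{ho}
\end{equation}

We call a function of \emph{Cornell type} if it tends to infinity at large $r$
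and has the form
\begin{equation}
v(r)=v_0+v_2r^2-\frac ar+\int_0^\infty\big(1-e^{-sr^2}\big)\,\tau(ds),
\label{cornell}
\end{equation}
with $a,v_2\geq0$ and $\tau$ a positive measure with
$\int\min(1,s)\,\tau(ds)<\infty$. This includes Coulomb plus linear potentials
and all powers $r^\beta$ with $0<\beta\leq2$. Attractive Gaussians may be added,
for example the smeared spin-spin force in a spin-0 light pair. With $v$ of
Cornell type, and $w$ of Cornell type or zero, we consider two classes:
\begin{align}
\text{(H)}\quad &V=v(R)+w(r_{12}), && R^2=r_{12}^2+r_{13}^2+r_{23}^2,\\
\text{(P)}\quad &V=v(\tilde r_1)+v(\tilde r_2)+w(r_{12}), &&
\tilde r_i^{\,2}=r_{i3}^2+\frac{m}{2m_Q}\,r_{12}^2 .
\end{align}
Class (H) consists of hypercentral forces, such as the hyper-Coulomb plus linear
potential \cite{Ferraris}, with an optional diquark attraction. Its hyperradius
is not weighted with the masses, so the model of \cite{BOP} is the case
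$v\propto R^2$, $w=0$. For $m_Q=\infty$, class (P) is the three-body problem
with ordinary pairwise forces. At finite $m_Q$ it differs from that problem by
the displayed $1/m_Q$ term.

\begin{theorem}
\label{thm1}
For every hypercentral potential $V=v(R)$ of Cornell type,
\begin{equation}
\omega_\lambda\leq\omega_\rho\leq\kappa\,\omega_\lambda .
\end{equation}
The upper bound is attained by the harmonic oscillator.
\end{theorem}

\paragraph{Fluctuating springs.}
We first regularize the potential. In
$1/r=\pi^{-1/2}\int_0^\infty s^{-1/2}e^{-sr^2}ds$ we keep $s<1/\eta$, in
(\ref{cornell}) we keep $s>\eta$, and we add $\eta R^2$ to $V$. As $\eta\to0$
the truncated confining terms increase to their limits, and they increase with
$r$. The Coulomb terms converge with vanishing relative form bound. States of
bounded energy are thus uniformly localized and bounded in $H^1$. By the min-max
principle the levels converge in each symmetry sector. Along a subsequence the
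eigenfunctions converge in $L^2$ and weakly in $H^1$. Our final inequalities
involve only levels and matrix elements of a momentum times a bounded function,
so it suffices to prove them for $\eta>0$.

With $X=(\vec\rho,\vec\lambda)$ the potential is then
\begin{equation}
V=\text{const}+\tfrac12X\cdot K_0X-\int e^{-X\cdot KX/2}\,\nu(dK),
\end{equation}
where $K_0>0$ and $\nu$ is a finite positive measure on positive semidefinite
$2\times2$ matrices. Each of these spring matrices is a multiple of one of the
forms
\begin{equation}
R^2=\frac2\mu(\kappa^2\rho^2+\lambda^2),\qquad r_{12}^2=\frac2m\rho^2,\qquad
\tilde r_{1,2}^{\,2}=\frac{\rho^2+\lambda^2}{\mu}
\pm\frac{2\vec\rho\cdot\vec\lambda}{\sqrt{2m\mu}},
\label{forms}
\end{equation}
and $K_0$ is a positive combination of them. All satisfy
$K_{\rho\rho}\geq K_{\lambda\lambda}$. In the basis
$X_\pm=(\vec\lambda\pm\vec\rho)/\sqrt2$ this reads
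\begin{equation}
K_{+-}=\tfrac12(K_{\lambda\lambda}-K_{\rho\rho})\leq0 .
\label{ferro}
\end{equation}

Fix a unit of energy and put $g=e^{-|X|^2/2}$. In the path integral for
$\langle g|e^{-TH}|g\rangle$, expand in powers of $\nu$. All terms are positive.
Each is labeled by finitely many times $t_j$ and matrices $K_j$. In each term
the three Cartesian components of $X(t)$ are independent copies of a Gaussian
process $y(t)\in\mathbb R^2$ with weight $e^{-\mathcal Q/2}$, where
\begin{equation}
\mathcal Q(y)=\int_0^T\big(|\dot y|^2+y\cdot K(t)y\big)dt+|y(0)|^2+|y(T)|^2
\end{equation}
and $K(t)=K_0+\sum_jK_j\delta(t-t_j)$. Let $G(t,t')$ be the covariance of this
process, and let $\E$ denote the normalized average over the springs. Then
\begin{equation}
\frac{\langle\lambda_xg|e^{-TH}|\lambda_xg\rangle}{\langle g|e^{-TH}|g\rangle}
=\E\,\cG,\qquad \cG=e\cdot G(0,T)e .
\label{corr}
\end{equation}
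Here $e$ is the unit vector along $\lambda$, with components $e_\pm=1/\sqrt2$.
Because of the boundary terms in $\mathcal Q$, the $4\times4$ covariance
$\Sigma$ of $(y(0),y(T))$ satisfies $0\leq\Sigma\leq1$.

\begin{lemma}
\label{lem1}
In classes (H) and (P), the entries of $G$ in the basis $X_\pm$ are nonnegative,
and the diagonal ones are positive. Moreover $\omega_\lambda\leq\omega_\rho$, and
$\E\,\cG=(Z+o(1))\,e^{-\omega_\lambda T}$ as $T\to\infty$, with $Z>0$.
\end{lemma}

\begin{proof}
A column of $G(\cdot,t')$ is the unique minimizer of
$\frac12\mathcal Q(y)-y_i(t')$. By (\ref{ferro}), replacing $y_\pm$ by $|y_\pm|$
does not increase this functional, so $G_{ij}\geq0$. Hence $G_{ii}$ is at least
the positive Green function of the scalar problem with spring $K_{ii}$. It also
follows that $\|G(0,T)\|\leq2\cG$.

Let $\omega_1=\min(\omega_\lambda,\omega_\rho)$. By uniqueness of the Laplace
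transform, the functions $(a_1\rho_x+a_2\lambda_x)e^{-X\cdot UX/2}$ with
$U\geq1$ are total among the $x$ components of $1^-$ states. One of them
therefore overlaps the level $\omega_1$. Its correlator is obtained by adding a
spring $U-1$ at $t=0$ and at $t=T$. This lowers the weight of each term and
replaces $\Sigma$ by $\Sigma(1+B\Sigma)^{-1}$, with $B={\rm diag}(U-1,U-1)$.
This map is Lipschitz on $0\leq\Sigma\leq1$ and preserves block-diagonal
matrices. The new off-diagonal block is thus bounded by a constant times
$\|G(0,T)\|$, and so by a constant times $\cG$. Consequently
$\E\,\cG\geq{\rm const}\cdot e^{-\omega_1T}$ for large $T$, with a positive
constant. Since only symmetric $1^-$ levels contribute to (\ref{corr}), we
obtain $\omega_1=\omega_\lambda$ and $Z>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The lower bound is contained in Lemma~\ref{lem1}. For $V=v(R)$ the springs are
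diagonal in $(\rho,\lambda)$, with
$K_{\rho\rho}(t)=\kappa^2K_{\lambda\lambda}(t)$. We compare the two scalar Green
functions $G_\rho$ and $G_\lambda$ for a fixed configuration of springs.

Let $u>0$ solve $\dot u+u^2=K_{\lambda\lambda}$ with $u(0)=1$, and put
$\bar u(t)=-\partial_t\ln G_\lambda(0,t)>0$. The usual formula for a Green
function in terms of two solutions gives
\begin{equation}
n(t)\equiv G_\lambda(t,t)=\frac1{u+\bar u},\qquad \dot n=2un-1,\qquad
G_\lambda(0,T)=n(T)\,e^{-\int_0^Tu}.
\label{ric}
\end{equation}
For a positive function $h$ define
\[
\Phi_K[h]=\int_0^T\Big(\frac{\dot h^2+1}{4h}+Kh\Big)dt .
\]
Substituting $K_{\lambda\lambda}=\dot u+u^2$ and integrating by parts yields
\begin{equation}
\Phi_{K_{\lambda\lambda}}[h]=\int_0^Th\Big(u-\frac{\dot h+1}{2h}\Big)^2dt
+\int_0^Tu\,dt+\Big[uh-\tfrac12\ln h\Big]_0^T .
\label{square}
\end{equation}
The square vanishes for $h=n$. The same identity holds for $K_{\rho\rho}$, with
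its Riccati solution $u_\rho$. Since $\kappa\geq1$, a term-by-term comparison
gives $\Phi_{K_{\rho\rho}}[n/\kappa]\leq\kappa\,\Phi_{K_{\lambda\lambda}}[n]$.
We insert (\ref{square}) on both sides and drop the square on the left. With
$0<un<1$ and $u_\rho(0)n(0)\leq1$ this gives
\[
\int_0^Tu_\rho\,dt\leq\kappa\int_0^Tu\,dt
-\frac{\kappa-1}2\ln\frac{n(T)}{n(0)}+\kappa+1 .
\]
The quadratic form for $\rho$ is at most $\kappa^2$ times that for $\lambda$, so
$G_\rho(T,T)\geq n(T)/\kappa^2$. Put $C_\kappa=\kappa^{-2}e^{-\kappa-1}$. The
last relation in (\ref{ric}), used for both modes, and $n(0),n(T)\leq1$ now give
\begin{equation}
G_\rho(0,T)\geq C_\kappa\,\frac{G_\lambda(0,T)^\kappa}{[n(0)n(T)]^{(\kappa-1)/2}}
\geq C_\kappa\,G_\lambda(0,T)^\kappa .
\end{equation}
By Jensen's inequality, $\E\,G_\rho(0,T)\geq C_\kappa(\E\,\cG)^\kappa$. The left
side is $O(e^{-\omega_\rho T})$, and the right side decays as
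$e^{-\kappa\omega_\lambda T}$ by Lemma~\ref{lem1}. Hence
$\omega_\rho\leq\kappa\omega_\lambda$.
\end{proof}

For $m_Q<m$, which describes doubly heavy baryons, $\rho$ and $\lambda$ exchange
roles and both inequalities are reversed.

Table~\ref{t1} shows the resulting limits. We take $\omega_\lambda$ from the
$(2J+1)$-weighted mean of the observed antitriplet doublet \cite{BOP,PDG}. The
quark masses are those of \cite{OPB}: $m_{u,d}=291.53$, $m_s=461.24$,
$m_c=1606.80$ and $m_b=4944.34$~MeV. In all four families the upper limit is
just below 490~MeV. It applies to the spin-independent energy, and hyperfine
shifts have to be added separately.

\begin{table}[t]
\centering
\caption{Lower limit $\omega_\lambda$ and upper limit $\kappa\omega_\lambda$ on
$\omega_\rho$ from Theorem~\ref{thm1}. Energies are in MeV.}
\label{t1}
\begin{tabular}{lcccc}
\hline
 & $\kappa$ & $\omega_\lambda$ & $\kappa\omega_\lambda$ & $\omega_\rho$ in \cite{BOP}\\
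\hline
$\Xi_c^0$   & 1.429 & 341 & 487 & 465\\
$\Xi_b^0$   & 1.614 & 301 & 485 & 435\\
$\Lambda_c$ & 1.484 & 330 & 489 & \\
$\Lambda_b$ & 1.638 & 298 & 488 & \\
\hline
\end{tabular}
\end{table}

In the mass formula of \cite{BOP}, the tentative assignment of $\Xi_c(3055)$ and
$\Xi_c(3080)$ to $^2\rho(\Xi_c')$ requires $\omega_\rho=492$~MeV. This slightly
exceeds the limit, and no anharmonicity of the present type can raise the limit.
The margin is too small to exclude the assignment by itself, but LHCb has since
found $J^P=3/2^+$ for $\Xi_c(3055)$ \cite{LHCb}.

\section{Electromagnetic couplings}

Let $\psi_0$ be the ground state and $\vec\psi=(\psi_x,\psi_y,\psi_z)$ the real
orthonormal $\lambda$-mode triplet. Its oscillator strength is
\begin{equation}
f=2\omega_\lambda\langle\psi_0|\lambda_x|\psi_x\rangle^2
=\frac{2}{\omega_\lambda}\,|\langle\psi_0|p_{\lambda,x}|\psi_x\rangle|^2 .
\end{equation}
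If the level is accidentally degenerate, $f$ is summed over its triplets. The
Thomas-Reiche-Kuhn sum rule gives $f\leq1$, and the oscillator has $f=1$. For a
photon of energy $k$, the convection current gives the width
\begin{equation}
\Gamma=\frac{2\alpha}3\,k\,\omega_\lambda\Big(1-\frac k{M_i}\Big)\,\mu f
\left[\frac{e_1+e_2}{2m}F_1(k)-\frac{e_Q}{m_Q}F_3(k)\right]^2 .
\label{width}
\end{equation}
Here $M_i$ is the initial mass and $1-k/M_i$ is the recoil factor. The form
factor $F_j(k)$ is $\langle\psi_0|p_{j,x}e^{-ikz_j}|\psi_x\rangle$ divided by
its value at $k=0$, with $z_j$ measured from the center of mass.

\begin{theorem}
\label{thm2}
Suppose that $\omega_S>\omega_\lambda$.
\begin{itemize}
\item[(a)] For every confining local potential with at most Coulomb
singularities, and any masses,
\[ f\geq\frac13\Big(1-\frac{\omega_\lambda}{\omega_S}\Big). \]
\item[(b)] In class (P), and in particular for pairwise Cornell forces in the
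heavy-quark limit,
\[ f\geq\frac53\Big(1-\frac{\omega_\lambda}{\omega_S}\Big). \]
\item[(c)] In class (H), with $\zeta_j=1/m_j-1/(2m+m_Q)$,
\[ f\geq\frac53-\frac43\,\frac{\omega_\lambda}{\omega_S},\qquad
e^{-k^2\zeta_j/2\omega_\lambda}\leq F_j(k)\leq1 . \]
\end{itemize}
\end{theorem}

The bound on $f$ in (c) is an equality for the oscillator. The proof combines a
sum rule with a lower bound on the size of the $P$-wave state. In (b) and (c) we
take for $\psi_a$ the normalized projection of $\lambda_ag$ on the level
$\omega_\lambda$, which is nonzero by Lemma~\ref{lem1}. In class (H) it has
$(l_\rho,l_\lambda)=(0,1)$. It is then the only such triplet, because the other
symmetric $1^-$ channels have higher centrifugal barriers.

\paragraph{Step 1: a sum rule.}
Let $\vec\xi$ run over $\ell$ Jacobi vectors. These are $\vec\rho$ and
$\vec\lambda$ in (a) and (b), so that $\ell=2$, and $\vec\lambda$ alone in (c),
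so that $\ell=1$. Define
\[
\phi_\xi=\frac{\vec\xi\cdot\vec\psi}{\sqrt3},\qquad
W=\sum_\xi\|\phi_\xi\|^2,\qquad
D_{ab}=\sum_\xi\xi_a\frac{\partial}{\partial\xi_b}.
\]
Let $E_\lambda$ be the energy of $\vec\psi$. Since
$(H-E_\lambda)\,\vec\xi\cdot\vec\psi=-\nabla_\xi\cdot\vec\psi$, we have
$\sum_\xi\langle\phi_\xi|H-E_\lambda|\phi_\xi\rangle=-I/3$ with
$I=\int\psi_aD_{ab}\psi_b$, where repeated indices are summed. Put
$I'=\int\psi_aD_{ba}\psi_b$. Integration by parts gives $I+I'=-3\ell$. The
triplet transforms as a vector under simultaneous rotation of the chosen
$\vec\xi$. Hence $(D_{ab}-D_{ba})\psi_b=2\psi_a$, and $I-I'=6$. Therefore
\begin{equation}
\sum_\xi\langle\phi_\xi|H-E_\lambda|\phi_\xi\rangle=\frac\ell2-1 .
\label{sr}
\end{equation}

The $\phi_\xi$ have $L=0$. Their total weight on the ground state is
$3f/2\omega_\lambda$, and all their other components lie at least $\omega_S$
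above it. The left side of (\ref{sr}) is thus at least
$(\omega_S-\omega_\lambda)W-3\omega_Sf/2\omega_\lambda$, so that
\begin{equation}
f\geq\frac{2\omega_\lambda W\,(\omega_S-\omega_\lambda)+(2-\ell)\,\omega_\lambda}{3\omega_S}.
\label{master}
\end{equation}
For one coordinate, (\ref{sr}) is the sum rule used by Jackson \cite{Jackson}.
For three bodies its right side vanishes, and the whole bound must come from
$W$. We now show that $2\omega_\lambda W\geq1$ in case (a), and that
$2\omega_\lambda W\geq5$ in cases (b) and (c). Inserted in (\ref{master}), these
give the three bounds on $f$.

\paragraph{Step 2: size for a general potential.}
Away from collinear configurations, the polar vector $\vec\chi=\vec\psi/\psi_0$
can be written as $h_\rho\vec\rho+h_\lambda\vec\lambda$ with scalar
coefficients. Displace $\vec\xi$ along the unit normal $\hat N$ to the plane of
the quarks. All scalar products are stationary, so the derivative of $\vec\chi$
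is $h_\xi\hat N$. The ground-state representation of the energy then gives
\[
3\omega_\lambda=\tfrac12\int\psi_0^2\sum_a|\nabla\chi_a|^2
\geq\tfrac12\int\psi_0^2\,(h_\rho^2+h_\lambda^2).
\]
Now apply the Cauchy-Schwarz inequality to
$3=\int\psi_0^2\sum_\xi h_\xi\,(\vec\xi\cdot\vec\chi)$. The result is
$9\leq6\omega_\lambda\cdot3W$, which proves (a).

\paragraph{Step 3: size in classes (H) and (P).}
By rotational invariance,
\[
\sum_\xi\int\psi_a\xi_b\xi_c\psi_d
=A(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd})+C\delta_{ad}\delta_{bc}.
\]
Contraction gives $W=4A+C$ and $\sum_\xi\int|\vec\xi\times\vec\psi|^2=6(C-A)$.
Hence $W\geq5A$. In both classes
\[
A=\langle\psi_x|\rho_x\rho_y+\lambda_x\lambda_y|\psi_y\rangle,
\]
since in class (H) the $\rho$ term vanishes. It remains to prove the following
lemma, which is related to the inequality of Deift and Simon for the density of
states in one dimension \cite{DS}.

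\begin{lemma}
In classes (H) and (P), $A\geq1/(2\omega_\lambda)$.
\end{lemma}

\begin{proof}
Fix the springs, and put $b(t)=G(t,0)e$, $c(t)=G(t,T)e$ and
$N=\int_0^Tb\cdot c\,dt$. By Lemma~\ref{lem1} the components $b_i,c_i$
($i=\pm$) are positive. Both vectors solve $\ddot y=K(t)y$, with
\[
b-\dot b=e,\quad c-\dot c=0\quad(t=0),\qquad\quad
b+\dot b=0,\quad c+\dot c=e\quad(t=T).
\]
Define $j_i=b_i\dot c_i-c_i\dot b_i$ and $\theta_i=\ln(c_i/b_i)$, so that
$\dot\theta_i=j_i/(b_ic_i)$. The boundary conditions give $j_i(0)=e_ic_i(0)$ and
$j_i(T)=e_ib_i(T)$. The differential equation gives
\[
\frac{dj_+}{dt}=-\frac{dj_-}{dt}=-K_{+-}\,b_+b_-\big(e^{\theta_+}-e^{\theta_-}\big).
\]
Thus $j_++j_-=\cG$ at all times, and $(\theta_+-\theta_-)\,dj_+\geq0$ by
(\ref{ferro}). The $\theta_i$ are continuous, so we may integrate by parts:
\begin{align*}
\int_0^T\sum_i\frac{j_i^2}{b_ic_i}\,dt
&\leq\sum_ie_ib_i(T)\ln\frac{c_i(T)}{b_i(T)}
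+\sum_ie_ic_i(0)\ln\frac{b_i(0)}{c_i(0)}\\
&\leq\cG\ln\frac{e\cdot c(T)}{\cG}+\cG\ln\frac{e\cdot b(0)}{\cG}
\;\leq\;2\cG\ln\frac1\cG .
\end{align*}
The second line uses concavity of the logarithm and then $\Sigma\leq1$. Since
$T\cG=\int_0^T\sum_ij_i\,dt$, the Cauchy-Schwarz inequality gives
$T\cG\leq\sqrt{N\cdot2\cG\ln(1/\cG)}$. We average over the springs, apply
Cauchy-Schwarz again, and use concavity of $x\ln(1/x)$. This yields
\begin{equation}
\frac{\E N}{T\,\E\,\cG}\geq\frac{T}{2\ln(1/\E\,\cG)} .
\label{key}
\end{equation}
By Lemma~\ref{lem1} the right side tends to $1/(2\omega_\lambda)$. On the left,
independence of the $x$ and $y$ components gives
\[
\E[b(t)\cdot c(t)]=
\frac{\langle\lambda_xg|e^{-tH}(\rho_x\rho_y+\lambda_x\lambda_y)e^{-(T-t)H}|\lambda_yg\rangle}
{\langle g|e^{-TH}|g\rangle}.
\]
The inserted operator is form-bounded by $H$, because $K_0>0$. The ratio of this
expression to $\E\,\cG$ is therefore bounded, and it tends to $A$ as $t$ and
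$T-t$ become large. So the left side of (\ref{key}) tends to $A$.
\end{proof}

\paragraph{Step 4: form factors in class (H).}
Write $z_j=\alpha_j\lambda_z+\beta_j\rho_z$, where
$\alpha_j^2+\beta_j^2=\zeta_j$. The $p_\rho$ part of $p_{j,x}$ does not
contribute, since both states are even in $\rho_x$. The remaining part is
proportional to $[H,\lambda_x]$, which acts as a time derivative in the path
integral. We insert it together with $e^{-ikz_j}$ at $t=T/2$, with the source
$\lambda_xg$ at time 0 and $g$ at time $T$. This gives
\[
F_j(k)=\lim_{T\to\infty}\frac{\E[\,q\,e^{-k^2G_j/2}]}{\E\,q},\qquad
q=-\partial_tG_\lambda(0,t)=\bar u\,G_\lambda(0,t)>0,
\]
with $G_j=\alpha_j^2G_\lambda(t,t)+\beta_j^2G_\rho(t,t)$. Hence $F_j\leq1$.

Next, $K_{\rho\rho}\geq K_{\lambda\lambda}$ implies $G_j\leq\zeta_j\,n(t)$, and
$\bar un<1$ by (\ref{ric}). Thus $\E[qG_j]\leq\zeta_j\,\E\,G_\lambda(0,t)$.
Moreover $\E\,q/\E\,G_\lambda(0,t)\to\omega_\lambda$. Jensen's inequality with
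the weight $q$ gives $F_j\geq e^{-k^2\zeta_j/2\omega_\lambda}$. This completes
the proof of Theorem~\ref{thm2}. \hfill$\square$

\medskip
For the application we identify $\omega_S$ with the excitation energy of
$\Xi_c(2970)^0$ (mass 2967.1~MeV) or $\Lambda_b(6070)$ (mass 6072.3~MeV)
\cite{PDG}. This identification is a phenomenological assumption. It gives
$\omega_\lambda/\omega_S=0.686$ for $\Xi_c^0$ and $0.658$ for $\Lambda_b$. For
these two baryons the terms in (\ref{width}) have the same sign. Part (c) and
$f\leq1$ then confine the width to an interval, with retardation included and
without any choice of potential or wave function. Table~\ref{t2} follows by
substitution, with $k=(M_i^2-M_f^2)/2M_i$.

\begin{table}[t]
\centering
\caption{Lower bounds on $f$ from parts (a), (b) and (c) of Theorem~\ref{thm2},
and widths in keV for radiative decay to the ground state. The intervals hold
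for Eq.~(\ref{width}) throughout class (H).}
\label{t2}
\small
\begin{tabular}{lccccccc}
\hline
 & (a) & (b) & (c) & Interval & HO \cite{BOP} & $\chi$QM \cite{Wang} & Exp \cite{Belle1}\\
\hline
$\Xi_c(2790)^0$   & 0.10 & 0.52 & 0.75 & 193--391 & 202.5 & 263 & $800\pm320$\\
$\Xi_c(2815)^0$   & 0.10 & 0.52 & 0.75 & 194--417 & 292.6 & 292 & $320\pm45^{+45}_{-80}$\\
$\Lambda_b(5912)$ & 0.11 & 0.57 & 0.78 & 30--84 & & & \\
$\Lambda_b(5920)$ & 0.11 & 0.57 & 0.78 & 30--86 & & & \\
\hline
\end{tabular}
\end{table}

The oscillator and chiral quark model values lie inside the intervals, and so
does the measured width of $\Xi_c(2815)^0$. The central value for
$\Xi_c(2790)^0$ is 1.3 standard deviations above the upper end. The molecular
and light-cone sum rule predictions for this state, 119 and 2.7~keV as tabulated
in \cite{BOP}, are below the lower end. The large neutral widths found in
\cite{BOP} are therefore not an accident of Gaussian wave functions. Within
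class (H) they follow from the quark masses and the observed level spacings.

Equation (\ref{width}) omits the spin flip of the heavy quark. Its amplitude is
of relative order $k^2m/[(2m+m_Q)m_Q\omega_\lambda]$, which is about 3\% for
$\Xi_c^0$ and 0.3\% for $\Lambda_b$. For $\Xi_c^+$ the two terms in
(\ref{width}) nearly cancel. The spin flip and $m_s\neq m_u$ are then important,
and we give no interval.

\section{Summary and conclusions}

We have replaced the two oscillator relations behind the description of $P$-wave
heavy baryons, $\omega_\rho=\kappa\omega_\lambda$ and $f=1$, by inequalities
that hold for anharmonic forces of any strength. For hypercentral potentials of
Cornell type the oscillator ratio is an exact upper bound, and it limits the
spin-independent $\rho$-mode energy to about 490~MeV. With the radial
excitations identified as above, the $\lambda$ mode carries at least three
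quarters of the dipole sum rule in class (H). It carries more than half for
pairwise Cornell forces in the heavy-quark limit. In class (H) the
convection-current widths of the neutral $\Xi_c$ doublet are fixed within a
factor of about two, and those of the $\Lambda_b$ doublet are at least 30~keV.

These are theorems about nonrelativistic, spin-independent Hamiltonians. We have
not proved the bound on $\omega_\rho/\omega_\lambda$ for pairwise forces. For
unmodified pairwise forces at finite $m_Q$, and for the Y-shaped string, only
the weaker part (a) of Theorem~\ref{thm2} is established.

\begin{thebibliography}{99}
\bibitem{PDG} R.~L.~Workman {\it et al.} (Particle Data Group), Prog. Theor. Exp. Phys. {\bf 2022}, 083C01.
\bibitem{Belle1} J.~Yelton {\it et al.} (Belle), Phys. Rev. D {\bf 102} (2020) 071103.
\bibitem{Belle2} T.~J.~Moon {\it et al.} (Belle), Phys. Rev. D {\bf 103} (2021) L111101.
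\bibitem{Arifi} A.~J.~Arifi, H.~Nagahiro, A.~Hosaka and K.~Tanida, arXiv:2004.07423.
\bibitem{BOP} R.~Bijker and E.~Ortiz-Pacheco, {\it Spectroscopy of heavy baryons}, arXiv preprint (October 2023).
\bibitem{OPB} E.~Ortiz-Pacheco and R.~Bijker, Phys. Rev. D {\bf 108} (2023) 054014, arXiv:2307.04939.
\bibitem{Yoshida} T.~Yoshida {\it et al.}, Phys. Rev. D {\bf 92} (2015) 114029.
\bibitem{Wang} K.-L.~Wang, Y.-X.~Yao, X.-H.~Zhong and Q.~Zhao, Phys. Rev. D {\bf 96} (2017) 116016.
\bibitem{Gamboa} R.~Gamboa-Goni {\it et al.}, arXiv:2605.13903.
\bibitem{Chen} Y.-K.~Chen, L.-Z.~Wen, W.-L.~Wu, L.~Meng and S.-L.~Zhu, arXiv:2608.20892.
\bibitem{GM} H.~Grosse and A.~Martin, {\it Particle Physics and the Schr\"odinger Equation} (Cambridge University Press, 1997).
\bibitem{Jackson} J.~D.~Jackson, Phys. Rev. Lett. {\bf 37} (1976) 1107.
\bibitem{Richard} J.-M.~Richard, arXiv:2612.37384.
\bibitem{MV} C.~Mukherjee and S.~R.~S.~Varadhan, Commun. Pure Appl. Math. {\bf 73} (2020) 350.
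\bibitem{Sellke} M.~Sellke, arXiv:2402.18737.
\bibitem{Lieb} E.~H.~Lieb, Phys. Rev. Lett. {\bf 54} (1985) 1987.
\bibitem{Ferraris} M.~Ferraris {\it et al.}, Phys. Lett. B {\bf 364} (1995) 231.
\bibitem{LHCb} R.~Aaij {\it et al.} (LHCb), Phys. Rev. Lett. {\bf 134} (2025) 081901.
\bibitem{DS} P.~Deift and B.~Simon, Commun. Math. Phys. {\bf 90} (1983) 389.
\end{thebibliography}

\end{document}
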